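\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\hat p_{n,A}}
\newcommand{\phh}{\hat{\hat p}_{n,A}}

\title{A short proof of uniform asymptotic normality\\
for cluster based estimators of the spectral tail process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Drees, Jan{\ss}en and Neblung on the
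uniform asymptotic normality of their projection based estimator of the spectral
tail process, with known or estimated index of regular variation. Tightness is
derived from Doob's inequality, without entropy bounds or chaining, and the effect
of estimating the index is controlled by a deterministic variance bound. Six
assumptions of the original theorem turn out to be superfluous.
\end{abstract}

\section{Introduction}

The damage done by a flood or a market crash depends on the whole course of the
event and not merely on its peak. For heavy tailed time series, the course of a
typical extreme episode is described by the tail process of \citet{BS09}; see
\citet{KS20} for a comprehensive account. To assess estimates of its distribution,
one needs limit theorems that hold uniformly over families of events.

Let $(X_t)_{t\in\Z}$ be a stationary time series in $\R^d$, regularly varying with
index $\alpha>0$, and fix a norm $\|\cdot\|$. By Theorems 2.1 and 3.1 of
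\citet{BS09},
\begin{equation}\label{eq:tail}
 \mathcal L\big((X_t/u)_{t\in\Z}\,\big|\,\|X_0\|>u\big)\to
 \mathcal L\big((Y_t)_{t\in\Z}\big),\qquad u\to\infty,
\end{equation}
weakly in the product topology. Moreover, $P\{\|Y_0\|>x\}=x^{-\alpha}$ for $x\ge1$,
and $\|Y_0\|$ is independent of the \emph{spectral tail process}
$\Theta=Y/\|Y_0\|$. The quantity to be estimated is
$p_A=p(A):=P\{\Theta_i\in A\}$, for a fixed lag $i\in\Z$ and Borel sets
$A\subset\R^d$.

The relative frequency of $X_{t+i}/\|X_t\|\in A$ among the times $t$ at which
$\|X_t\|$ is large is known as the forward estimator. \citet{DSW15} and
\citet{DDSW18} compared it with a backward estimator, which exploits the
constraints that stationarity imposes on $\Theta$. \citet{J19}, Theorem 2.4,
condensed these constraints into the invariance under the \emph{RS-transform}: if
$\|\Theta\|_\alpha^\alpha:=\sum_{h}\|\Theta_h\|^\alpha<\infty$ a.s., then
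\begin{equation}\label{eq:RS}
 E[f(\Theta)]=E\bigg[\sum_{h\in\Z}\omega_h\,
 f\Big(\frac{(\Theta_{t+h})_{t\in\Z}}{\|\Theta_h\|}\Big)\bigg],
 \qquad \omega_h:=\frac{\|\Theta_h\|^\alpha}{\|\Theta\|_\alpha^\alpha},
\end{equation}
for all measurable $f$ such that $f(\Theta)$ is integrable. In particular, $p$ is
the mean of the random probability measure
\[
 \xi:=\sum_{h\in\Z}\omega_h\delta_{\zeta_h},\qquad
 \zeta_h:=\Theta_{h+i}/\|\Theta_h\|.
\]

The \emph{projection based estimator} of \citet{DJN21}, cited as DJN below,
averages empirical counterparts of $\xi$. Given a threshold $u_n$ and a window size
$s_n$, let
\[
 x_t:=\|X_t\|/u_n,\qquad I_t:=\one\{x_t>1\},\qquad L_t:=\log^+x_t,
\]
and, for $a>0$ and $|h|\le s_n$,
\[
 w_{t,h}(a):=\frac{x_{t+h}^a}{\sum_{|k|\le s_n}x_{t+k}^a},\qquad
 z_{t,h}:=\one\{|h+i|\le s_n\}\frac{X_{t+h+i}}{\|X_{t+h}\|},\qquad
 \xi_t^a:=I_t\sum_{|h|\le s_n}w_{t,h}(a)\delta_{z_{t,h}}.
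\]
The estimators for known and for unknown index are
\[
 \ph:=\frac{\sum_{t=1}^n\xi_t^{\alpha}(A)}{\sum_{t=1}^nI_t},\qquad
 \phh:=\frac{\sum_{t=1}^n\xi_t^{\hat\alpha_n}(A)}{\sum_{t=1}^nI_t},
 \qquad\text{where}\quad
 \hat\alpha_n:=\frac{\sum_{t=1}^nI_t}{\sum_{t=1}^nL_t}.
\]

DJN showed that both are asymptotically normal, uniformly over families such as the
lower orthants; see also \citet{N21}, and \citet{BW22} for block estimators with
estimated index. Their proof uses the sliding blocks theory of \citet{DN21}, which
extends that of \citet{DR10}, and so rests on a bracketing central limit theorem.
It needs brackets adapted to each sample size and, for the passage from $\ph$ to
$\phh$, a modified sliding blocks theorem and seven further lemmas.

In this article we prove the same results directly. From DJN we keep the outline:
the estimators are ratios of block sums, the index set is cut up along marginal
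quantiles, and $\phh$ is expanded in the index. Three observations shorten the
work.

First, the sets considered are intersections of $q$ nested families, and the block
sums are positive measures. After symmetrization each measure can be replaced by a
single random atom, and $q$ applications of Doob's inequality give a maximal
inequality from which tightness follows (Lemma~\ref{lem:max}). The ingredients of
this lemma are classical. The iteration of Doob's inequality goes back to
\citet{W69} and \citet{C70}, and \citet{P84} characterized Vapnik--Chervonenkis
classes by inequalities of this type for sums of measures. For an entropy approach
to i.i.d.\ random measures, see \citet{FV24}.

Second, the weights $w_{t,h}(a)$ form an exponential family in $a$. Their first two
derivatives are therefore controlled by a variance, which is at most
$(2s_n+1)/a^2$ whatever the data. This crude bound disposes of the Taylor remainder
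and of the fluctuations of the linear term.

Third, given an exceedance at time 0, all relevant quantities converge in $L_1$,
summably over the lags. This yields the limits of means and covariances and, by
uniform integrability, also the Lindeberg condition.

Section~\ref{sec:asymptotics} contains the theorems and compares their assumptions
with those of DJN. The proofs are in the Appendix. They use no result of DJN and no
limit theorem for cluster functionals or sliding blocks.

We suppress the dependence of $x_t$, $w_{t,h}$, etc.\ on $n$, omit the argument $a$
if $a=\alpha$, and put $w_{t,h}:=0$ for $|h|>s_n$. Quotients with denominator 0 and
products $0\log 0$ are read as 0, and $b^\pm:=\max(\pm b,0)$. A \emph{continuity
set} is a Borel set $C$ with $p(\partial C)=0$. Convergence in probability of
suprema refers to the outer probability $P^*$.

\section{Asymptotics}\label{sec:asymptotics}

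Fix a family $\cA$ of Borel sets and put $v_n:=P\{x_0>1\}$. We write $P_n$ and
$E_n$ for probability and expectation given $x_0>1$, so that
$\bar p_n(A):=E_n[\xi_0(A)]$ is the natural centering of $\ph$. Let $\beta_l$ be
the coefficient of absolute regularity between $(X_t)_{t\le0}$ and $(X_t)_{t>l}$.
The basic assumptions are as follows.
\begin{itemize}
\item[\bf(RV)] $(X_t)_{t\in\Z}$ is stationary and regularly varying with index
 $\alpha>0$.
\item[\bf(S)] $s_n\to\infty$, $nv_n\to\infty$, and there are integers $l_n,r_n$
 with $s_n\le l_n=o(r_n)$, $r_nv_n\to0$, $r_n=o(\sqrt{nv_n})$ and
 $\beta_{l_n}=o(r_n/n)$.
\end{itemize}
We say that an array of numbers $b_{n,h}\ge0$ has \emph{small tails} if
\[
 \lim_{m\to\infty}\limsup_{n\to\infty}\sum_{m<|h|\le r_n}b_{n,h}=0.
\]
Conditions of this form are due to \citet{S92} and, for unbounded functions, to
\citet{KSW19}.
\begin{itemize}
\item[\bf(BC)] $P_n\{x_h>c\}$ has small tails for every $c\in(0,1]$.
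\item[\bf(TC)] For some $c\in(0,1)$ and every $t\in\Z$,
 $E_n[w_{t,h}\one\{x_{t+h}\le c\}]$ has small tails.
\item[\bf(C$\Theta$)] All $A\in\cA$ are continuity sets.
\end{itemize}
Let $Z_n^{(p)}(A):=\sqrt{nv_n}\,(\ph-\bar p_n(A))$ and
$\chi:=\sum_{j\in\Z}(\|\Theta_j\|^\alpha\wedge1)$.

\begin{theorem}\label{th:fidi}
Assume (RV), (S), (BC), (TC) and (C$\Theta$). Then the finite dimensional
distributions of $Z_n^{(p)}$ converge to those of
$Z^{(p)}(A):=Z(A)-p_AZ(\R^d)$, $A\in\cA$, where $Z$ is a centered Gaussian process
with
\begin{equation}\label{eq:cov1}
 \operatorname{Cov}(Z(A),Z(B))=E[\chi\,\xi(A)\xi(B)].
\end{equation}
If $\bar p_n(A)-p_A=o((nv_n)^{-1/2})$ for each $A\in\cA$, the same holds for
$\sqrt{nv_n}\,(\ph-p_A)$.
\end{theorem}

For uniform convergence, $\cA$ is parametrized by a cube $[0,1]^q$. Denote by
$y[k,\tau]$ the vector $y\in[0,1]^q$ with its $k$-th coordinate replaced by $\tau$,
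and let $e:=(1,\dots,1)$.
\begin{itemize}
\item[\bf(A)] $\cA=\{A_y\mid y\in[0,1]^q\}$ for some $q\ge1$, and with
 $C_k(\tau):=A_{e[k,\tau]}$ the following holds for all $1\le k\le q$:
 \begin{itemize}
 \item[(i)] $A_e=\R^d$, and $A_y=\emptyset$ if $y_k=0$;
 \item[(ii)] for each $\tau\in[0,1]$, the set $A_y\setminus A_{y[k,\tau]}$ is
  non-decreasing in every coordinate of $y$;
 \item[(iii)] $C_k(\tau-):=\bigcup_{\tau'<\tau}C_k(\tau')$ is a continuity set for
  $\tau\in(0,1]$;
 \item[(iv)] $p\big(\bigcap_{\tau'>\tau}C_k(\tau')\setminus C_k(\tau)\big)=0$ for
  $\tau\in[0,1)$.
 \end{itemize}
\end{itemize}

\begin{theorem}\label{th:process}
Assume (RV), (S), (BC), (TC), (C$\Theta$) and (A). Then $Z_n^{(p)}\to Z^{(p)}$
weakly in $\ell^\infty(\cA)$. If moreover
\begin{equation}\label{eq:bias}
 \sup_{A\in\cA}|\bar p_n(A)-p_A|=o\big((nv_n)^{-1/2}\big),
\end{equation}
then $\sqrt{nv_n}\,(\ph-p_A)_{A\in\cA}$ has the same limit.
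\end{theorem}

The main result concerns the estimator with unknown index. It requires three more
conditions, in which $\psi_t:=I_t\vee L_t$.
\begin{itemize}
\item[\bf(BC$'$)] $E_n[\psi_0\psi_h]$ has small tails.
\item[\bf(M)] $E_n[w_{0,h}\log^-x_h]$ has small tails.
\item[\bf(H)] $E_n[L_0]-1/\alpha=o((nv_n)^{-1/2})$.
\end{itemize}

\begin{theorem}\label{th:main}
Assume (RV), (S), (BC), (TC), (C$\Theta$), (A), (BC$'$), (M), (H) and
\eqref{eq:bias}. Then
\[
 \sqrt{nv_n}\,\big(\phh-p_A\big)_{A\in\cA}\to
 \big(Z(A)-(p_A-\alpha d_A)Z(\R^d)-\alpha^2d_AZ_\phi\big)_{A\in\cA}
\]
weakly in $\ell^\infty(\cA)$, where
\[
 d_A:=-\sum_{k\in\Z}E\big[\omega_k\log\|\Theta_k\|\,\one_A(\Theta_i)\big]\in\R
\]
and $(Z,Z_\phi)$ is a centered Gaussian process satisfying \eqref{eq:cov1} and
\begin{align}
 \operatorname{Cov}(Z(A),Z_\phi)&=\sum_{j\in\Z}
  E\big[\xi(A)(\|\Theta_j\|^\alpha\wedge1)(\alpha^{-1}+\log^+\|\Theta_j\|)\big],
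  \label{eq:cov2}\\
 \operatorname{Var}(Z_\phi)&=\alpha^{-1}\sum_{j\in\Z}
  E\big[(\|\Theta_j\|^\alpha\wedge1)
  \big(2\alpha^{-1}+\big|\log\|\Theta_j\|\big|\big)\big].\label{eq:cov3}
\end{align}
\end{theorem}

\begin{rem}
These theorems contain Theorems 2.1--2.3 of DJN (numbered as in the arXiv version).
The conclusions are the same, and the assumptions compare as follows.
\begin{itemize}
\item[(a)] (RV), (S), (TC), (C$\Theta$), (H) and the bias conditions are unchanged.
 Our (M) is their (M)~(iii).
\item[(b)] In (BC), DJN require bounds $e_{n,c}(h)\ge P(x_h>c\mid x_0>c)$, $h\ge1$,
 such that $\sum_{h=1}^{r_n}e_{n,c}(h)\to\sum_{h\ge1}\lim_ne_{n,c}(h)<\infty$. Then
 $e_{n,c}(|h|)$ has small tails. By stationarity
 $P_n\{x_h>c\}\le e_{n,c}(|h|)P\{x_0>c\}/v_n$, and
 $P\{x_0>c\}/v_n\to c^{-\alpha}$, so our (BC) follows. Their (BC$'$) requires
 bounds of the same kind for $E_n[\psi_0\psi_h]=E_n[\psi_0\psi_{-h}]$ and thus
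 implies ours.
\item[(c)] Parts (i), (ii) and (iv) of (A) are their parts (i), (ii) and (v). Part
 (iii) is their part (iv) at the point whose $k$-th coordinate is $\tau$ and whose
 other coordinates exceed 1.
\item[(d)] Their conditions (A)~(iii), (vi), (vii), their moment conditions
 (M)~(i), (ii), and the restriction $\log^4n=o(nv_n)$ are not needed.
\end{itemize}
\end{rem}

\appendix
\section{Proofs}

Besides \eqref{eq:tail}, \eqref{eq:RS} and standard facts of probability theory, we
use Potter's bounds, a decoupling inequality quoted in the proof of
Lemma~\ref{lem:blocks}, and the criterion for weak convergence in $\ell^\infty$
quoted in the proof of Proposition~\ref{prop:process}. Conditions (RV), (S), (BC),
(TC) and (C$\Theta$) are in force throughout, and $n$ is sufficiently large.

\subsection{Proof of Theorem \ref{th:fidi}.}

We first consider the sums
\[
 Z_n(A):=\frac1{\sqrt{nv_n}}\sum_{t=1}^n\big(\xi_t(A)-E[\xi_t(A)]\big),\qquad
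 Z_{n,\phi}:=\frac1{\sqrt{nv_n}}\sum_{t=1}^n\big(L_t-E[L_t]\big).
\]

\begin{proposition}\label{prop:fidi}
The finite dimensional distributions of $Z_n$, indexed by all continuity sets,
converge to those of $Z$. Under (BC$'$) this holds jointly with
$Z_{n,\phi}\to Z_\phi$.
\end{proposition}

Since $v_n\to0$, we have $u_n\to\infty$. By \eqref{eq:tail} and Skorokhod's
theorem, the laws of $(X_t/u_n)_{t\in\Z}$ under $P_n$ can be realized on one
probability space so that $X_t/u_n\to Y_t$ a.s.\ for all $t$. Convergence
\emph{under $P_n$} refers to this realization, on which $E_n$ is the ordinary
expectation.

Let $V_{n,h}$ be random variables on this space that vanish for $|h|>r_n$. If
$V_{n,h}\to V_h$ in $L_1$ for each $h$ and $E_n|V_{n,h}|$ has small tails, then,
splitting the sums at $|h|=m$, one obtains
\begin{equation}\label{eq:sum}
 \sum_{h\in\Z}E|V_h|<\infty\qquad\text{and}\qquad
 \sum_{h\in\Z}E_n|V_{n,h}-V_h|\to0.
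\end{equation}
Uniform integrability will come from the bound
\begin{equation}\label{eq:L4}
 E_n[L_h^4]\le E[L_h^4]/v_n=E_n[L_0^4]=O(1),
\end{equation}
which holds because $P_n\{x_0>x\}\le2x^{-\alpha/2}$ for $x\ge1$ by Potter's bounds.

\begin{lemma}\label{lem:local}
We have $\|\Theta\|_\alpha<\infty$ a.s. For each $t\in\Z$,
\begin{equation}\label{eq:weights}
 \sum_{h\in\Z}E_n|w_{t,h}-\omega_{t+h}|\to0,
\end{equation}
and $\xi_t(A)\to\one\{\|Y_t\|>1\}\,\xi(A)$ in probability under $P_n$ for every
continuity set $A$. In particular, $\bar p_n(A)\to p_A$.
\end{lemma}

\begin{proof}
Put $\omega_h:=0$ on $\{\|\Theta\|_\alpha=\infty\}$. As
$w_{t,h}\le w_{t,h}\one\{x_{t+h}\le c\}+\one\{x_{t+h}>c\}$, the array
$E_n[w_{t,h}]$ has small tails by (TC) and (BC). For $|h|\vee|t|\le m\le s_n$,
\[
 w_{t,h}=\Big(1-\sum_{|k|>m}w_{t,k}\Big)\,
 \frac{x_{t+h}^\alpha}{\sum_{|k|\le m}x_{t+k}^\alpha}.
\]
Let first $n$ and then $m$ tend to infinity. Both factors lie in $[0,1]$, the first
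tends to 1 in $L_1$, and the second tends to $\omega_{t+h}$ a.s. Hence
$w_{t,h}\to\omega_{t+h}$ in $L_1$, and \eqref{eq:sum} gives \eqref{eq:weights}.
Since $\sum_hw_{t,h}=1$, it follows that $\sum_h\omega_h=1$, that is,
$\|\Theta\|_\alpha<\infty$ a.s.

Now \eqref{eq:RS} gives $E[\xi(\partial A)]=p(\partial A)=0$. Thus, almost surely,
\begin{equation}\label{eq:atoms}
 \one_A(z_{t,h})\to\one_A(\zeta_{t+h})\qquad
 \text{for all $h$ with }\omega_{t+h}>0.
\end{equation}
By \eqref{eq:weights} and dominated convergence,
$\sum_hw_{t,h}\one_A(z_{t,h})\to\xi(A)$ in $L_1$. Finally,
$I_t\to\one\{\|Y_t\|>1\}$ a.s., because $\|Y_t\|=\|Y_0\|\|\Theta_t\|$ has no atom
at 1.
\end{proof}

Next we set up Bernstein's blocking method. Cut $\{1,\dots,n\}$ into consecutive
intervals which are alternately \emph{long} ($r_n$ points) and \emph{short}
($l_n+2s_n$ points), starting with a long one; the last interval may be incomplete.
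Let $\cJ$ be either the family of all long blocks or that of all short blocks.

\begin{lemma}\label{lem:blocks}
\begin{itemize}
\item[(a)] The total variation distance between the joint law of the vectors
 $(X_{t+h})_{t\in J,|h|\le s_n}$, $J\in\cJ$, and the product of their laws tends
 to 0.
\item[(b)] Let $U_t=g_n((X_{t+h})_{|h|\le s_n})$ be square integrable and vanish
 if $I_t=0$. Then
 \begin{equation}\label{eq:second}
  \frac1{nv_n}\sum_{J\in\cJ}E\Big[\Big(\sum_{t\in J}U_t\Big)^2\Big]
  =\sum_{|j|\le r_n}\theta_{n,j}E_n[U_0U_j],
 \end{equation}
 where $\theta_{n,j}\in[0,1]$ tends, for fixed $j$, to 1 for the long blocks and
 to 0 for the short ones.
\end{itemize}
\end{lemma}

\begin{proof}
For $m$ stretches of the time series that are separated by at least $l$
observations, the distance in (a) is at most $(m-1)\beta_l$ \citep{E84}. Here
$m-1\le n/r_n$ and $l=l_n$, so (S) gives (a). By stationarity, \eqref{eq:second}
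holds with $n\theta_{n,j}$ the number of $t$ such that $t$ and $t+j$ belong to the
same block in $\cJ$. The limits follow from $l_n+2s_n=o(r_n)$ and $r_n\to\infty$.
\end{proof}

By (a), when we determine the limit of a probability that involves blocks of only
one type, we may assume that these blocks are independent.

\begin{proof}[Proof of Proposition \ref{prop:fidi}]
By the Cram\'er--Wold device it suffices to treat sums of
\[
 U_t:=\gamma_0L_t+\sum_{l=1}^m\gamma_l\xi_t(A_l)
\]
with continuity sets $A_l$, where $\gamma_0=0$ unless (BC$'$) is assumed. By
Lemma~\ref{lem:local} and \eqref{eq:L4}, under $P_n$,
\[
 U_j\to U_j^\infty:=\gamma_0\log^+\|Y_j\|
  +\one\{\|Y_j\|>1\}\sum_{l=1}^m\gamma_l\xi(A_l)\qquad\text{in }L_2.
\]
Moreover, $|U_t|$ is at most a constant multiple of $\Psi_t:=I_t+|\gamma_0|L_t$. So
$E_n|U_0U_j|$ has small tails by (BC) or (BC$'$), and \eqref{eq:sum} yields
\begin{equation}\label{eq:products}
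 \sum_{j\in\Z}E|U_0^\infty U_j^\infty|<\infty,\qquad
 \sum_{|j|\le r_n}E_n|U_0U_j-U_0^\infty U_j^\infty|\to0.
\end{equation}
Hence \eqref{eq:second} tends to $\sigma^2:=\sum_jE[U_0^\infty U_j^\infty]$ for the
long blocks and to 0 for the short ones. The sum over a block $J$ has mean
$O(|J|v_n)$, so centering changes \eqref{eq:second} only by $O(r_nv_n)=o(1)$. By
Chebyshev's inequality, the short blocks are negligible.

Since $I_t=\xi_t(\R^d)$, we may apply \eqref{eq:products} to $\Psi$ in place of
$U$. Thus $G_n:=\Psi_0\sum_{|j|\le r_n}\Psi_j$ converges in $L_1$ under $P_n$ and
is uniformly integrable. For $t\in J$ we have
$T_J:=\sum_{t'\in J}\Psi_{t'}\le\sum_{|j|\le r_n}\Psi_{t+j}$, and $\Psi_0\ge1$
under $P_n$. Writing $T_J^2=\sum_{t\in J}\Psi_tT_J$ and using stationarity, we get
for all $\eps>0$
\[
 \frac1{nv_n}\sum_{J\in\cJ}E\big[T_J^2\one\{T_J>\eps\sqrt{nv_n}\}\big]
 \le E_n\big[G_n\one\{G_n>\eps\sqrt{nv_n}\}\big]\to0.
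\]
As the means of the block sums tend to 0 uniformly, this gives Lindeberg's
condition for the long blocks. Therefore
$(nv_n)^{-1/2}\sum_{t=1}^n(U_t-E[U_t])\to\mathcal N(0,\sigma^2)$.

It remains to identify $\sigma^2$. Its two kinds of mixed terms have the same sum
over $j$, since $E_n[L_0\xi_j(A)]=E_n[\xi_0(A)L_{-j}]$ by stationarity. So
$\sigma^2$ is the quadratic form pertaining to the covariances
\[
 \sum_jE\big[\xi(A)\xi(B)\one\{\|Y_j\|>1\}\big],\quad
 \sum_jE\big[\xi(A)\log^+\|Y_j\|\big],\quad
 \sum_jE\big[\log\|Y_0\|\log^+\|Y_j\|\big].
\]
Given $\Theta$, the variable $\log\|Y_0\|$ is exponential with mean $1/\alpha$, and
the event $\{\|Y_j\|>1\}$ has probability $\|\Theta_j\|^\alpha\wedge1$. Conditional
on this event, $(\log\|Y_0\|,\log\|Y_j\|)$ is distributed as
$(\eta+\log^-\|\Theta_j\|,\eta+\log^+\|\Theta_j\|)$, where $\eta$ is again
exponential with mean $1/\alpha$. This turns the three sums into \eqref{eq:cov1},
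\eqref{eq:cov2} and \eqref{eq:cov3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fidi}]
Because $\sum_{t=1}^nI_t=nv_n+\sqrt{nv_n}\,Z_n(\R^d)$, we have, with probability
tending to 1,
\begin{equation}\label{eq:ratio}
 Z_n^{(p)}(A)=\frac{Z_n(A)-\bar p_n(A)Z_n(\R^d)}{1+(nv_n)^{-1/2}Z_n(\R^d)}.
\end{equation}
The assertions follow from Proposition~\ref{prop:fidi} and $\bar p_n(A)\to p_A$.
\end{proof}

\subsection{Proof of Theorem \ref{th:process}.}

From now on we also assume (A).

\begin{proposition}\label{prop:process}
$Z_n\to Z$ weakly in $\ell^\infty(\cA)$. Under (BC$'$) this holds jointly with
$Z_{n,\phi}\to Z_\phi$.
\end{proposition}

The first of two lemmas describes the structure of $\cA$.

\begin{lemma}\label{lem:sets}
Let $\nu$ be a finite measure that is absolutely continuous w.r.t.\ $p$.
\begin{itemize}
\item[(a)] Each $C_k$ is non-decreasing, and $A_y=\bigcap_{k=1}^qC_k(y_k)$.
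\item[(b)] For every $\delta>0$ there are a finite family $\cA_0\subset\cA$ and a
 finite family $\cB$ of continuity sets with
 \[
  \max_{B\in\cB}\nu(B)\le\delta,\qquad\sum_{B\in\cB}\nu(B)\le q\nu(\R^d),
 \]
 such that each $A\in\cA$ is the disjoint union of a set $\pi(A)\in\cA_0$ and at
 most $q$ sets $A'\cap B$ with $A'\in\cA$, $B\in\cB$.
\item[(c)] If random finite measures $\nu_n$ satisfy $\nu_n(C)\to\nu(C)$ in
 probability for every continuity set $C$, then
 $\sup_{A\in\cA}|\nu_n(A)-\nu(A)|\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition (A)~(ii) with $\tau=0$ shows that $A_y$ is non-decreasing in $y$.
Applied with $\tau=y_k$ to the points $y[k,1]\le e$, it gives
$A_{y[k,1]}\setminus A_y\subset\R^d\setminus C_k(y_k)$. Hence
$A_y=A_{y[k,1]}\cap C_k(y_k)$. Now use this identity successively for
$k=1,\dots,q$.

(b) Fix $k$. The function $F(\tau):=\nu(C_k(\tau))$ is bounded, non-decreasing and,
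by (A)~(iv), right-continuous. Starting from $\tau_0:=0$, put
$\tau_{l+1}:=\inf\{\tau\mid F(\tau)>F(\tau_l)+\delta\}$, with $\inf\emptyset:=1$.
This grid reaches 1 in finitely many steps. The sets
$C_k(\tau_{l+1}-)\setminus C_k(\tau_l)$ are disjoint, have $\nu$-measure at most
$\delta$, and are continuity sets by (C$\Theta$) and (A)~(iii). Let $\cB$ consist
of these sets for all $k$.

Given $A\in\cA$, choose $y$ with $A=A_y$, round each $y_k$ down to a point $y_k'$
of the $k$-th grid, and put $\pi(A):=A_{y'}$. By (a), $A_y\setminus A_{y'}$ is the
disjoint union of the sets $A_k'\setminus C_k(y_k')$, $1\le k\le q$, where
$A_k':=A_{(y_1',\dots,y_{k-1}',y_k,\dots,y_q)}\subset C_k(y_k)$. The $k$-th of them
is empty if $y_k=1$. If $\tau_l\le y_k<\tau_{l+1}$, it equals
$A_k'\cap\big(C_k(\tau_{l+1}-)\setminus C_k(\tau_l)\big)$.

(c) By (b), the supremum is at most
$\max_{A\in\cA_0}|\nu_n(A)-\nu(A)|+q\max_{B\in\cB}(\nu_n(B)+\nu(B))$, which is at
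most $2q\delta+o_P(1)$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\mu_1,\dots,\mu_m$ be random measures on $\R^d$ with bounded total masses
$M_1,\dots,M_m$. Put $\mu:=\sum_b\mu_b$ and $\bar\mu:=E[\mu]$. Then
$\Delta:=\sup_{A\in\cA}|\mu(A)-\bar\mu(A)|$ equals the supremum over a countable
subfamily that depends only on $\bar\mu$. If the $\mu_b$ are independent, then
\[
 E[\Delta^4]\le K_q\,E\Big[\Big(\sum_{b=1}^mM_b^2\Big)^2\Big],\qquad
 K_q:=48\,(4/3)^{4q}.
\]
\end{lemma}

\begin{proof}
Let $D\subset[0,1]$ consist of the rationals and the discontinuities of the $q$
monotone functions $\tau\mapsto\bar\mu(C_k(\tau))$. By Lemma~\ref{lem:sets}~(a),
for all $y$ and $\eps>0$ there are $y'\le y\le y''$ in $D^q$ with
$\bar\mu(A_{y''}\setminus A_{y'})<\eps$. As $\mu$ is positive,
\[
 (\mu-\bar\mu)(A_{y'})-\eps\le(\mu-\bar\mu)(A_y)\le(\mu-\bar\mu)(A_{y''})+\eps.
\]
This proves the first claim. By monotone convergence, it now suffices to bound the
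maximum over $y\in D^q$ for an arbitrary finite set $D$.

Given the measures, draw independent points $\eta_b$ from $\mu_b/M_b$ (arbitrary if
$M_b=0$), and let $\eps_b$ be independent symmetric signs, independent of
everything else. Put $S(A):=\sum_b\eps_bM_b\one_A(\eta_b)$. Averaging over the
$\eta_b$ turns $S(A)$ into $\sum_b\eps_b\mu_b(A)$. So the usual symmetrization by
an independent copy, followed by Jensen's inequality, gives
\[
 E\max_{y\in D^q}|(\mu-\bar\mu)(A_y)|^4
 \le16\,E\max_{y\in D^q}\Big|\sum_b\eps_b\mu_b(A_y)\Big|^4
 \le16\,E\max_{y\in D^q}|S(A_y)|^4.
\]
Now fix all $M_b$ and $\eta_b$, so that only the signs are random. With
$\cF_C:=\sigma(\eps_b:\eta_b\in C)$ we have $S(A\cap C)=E(S(A)\mid\cF_C)$. Let
$S_0:=|S(\R^d)|$ and
\[
 S_k:=\max_{y\in D^k}\big|S\big(C_1(y_1)\cap\dots\cap C_k(y_k)\big)\big|,
 \qquad\text{so that}\quad
 S_k\le\max_{\tau\in D}E\big(S_{k-1}\mid\cF_{C_k(\tau)}\big).
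\]
The $\sigma$-fields $\cF_{C_k(\tau)}$ increase in $\tau$, so Doob's inequality
yields $E[S_k^4]\le(4/3)^4E[S_{k-1}^4]$. The claim follows, since
$S_q=\max_{y\in D^q}|S(A_y)|$ and
$E[S_0^4]=E[(\sum_b\eps_bM_b)^4]\le3(\sum_bM_b^2)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:process}]
Bounded processes with convergent finite dimensional distributions converge weakly
in $\ell^\infty$ to a tight limit if, for all $\eps,\eps'>0$, the index set has a
finite partition such that the outer probability of an oscillation larger than
$\eps$ within some cell is eventually less than $\eps'$
\citep[Theorem 18.14]{vdV98}. In view of Proposition~\ref{prop:fidi}, only this
condition has to be checked. For the joint convergence, add $\phi$ to the index set
as a cell of its own.

The measure $\nu(C):=E[\chi\,\xi(C)]$ is absolutely continuous w.r.t.\ $p=E[\xi]$,
and $\nu(\R^d)=E[\chi]$ is finite by \eqref{eq:products} with $U_t=I_t$. Apply
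Lemma~\ref{lem:sets}~(b) to $\nu$, and partition $\cA$ according to the value of
$\pi$. Within each cell, $Z_n$ oscillates by at most $2q\max_{B\in\cB}\Delta_n(B)$,
where
\[
 \Delta_n(B):=\sup_{A\in\cA}|Z_n(A\cap B)|.
\]
For $B\in\cB$ and $J\in\cJ$, the measure
$\mu_J:=(nv_n)^{-1/2}\sum_{t\in J}\xi_t(\,\cdot\cap B)$ has mass
$M_J\le r_n/\sqrt{nv_n}\to0$. By \eqref{eq:second} and \eqref{eq:products},
\[
 \limsup_{n\to\infty}\sum_{J\in\cJ}E[M_J^2]\le E[\chi\,\xi(B)^2]\le\nu(B).
\]
For independent blocks it follows that
\[
 E\Big[\Big(\sum_JM_J^2\Big)^2\Big]
 \le\Big(\sum_JE[M_J^2]\Big)^2+\frac{r_n^2}{nv_n}\sum_JE[M_J^2]
 \le\nu(B)^2+o(1).
\]
Apply Lemma~\ref{lem:blocks}~(a), Lemma~\ref{lem:max} and Markov's inequality to
the long and the short blocks separately, and sum over $B$. This gives
\[
 \limsup_{n\to\infty}P^*\Big\{\max_{B\in\cB}\Delta_n(B)>2\eps\Big\}
 \le\frac{2K_q}{\eps^4}\sum_{B\in\cB}\nu(B)^2
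 \le\frac{2qK_qE[\chi]}{\eps^4}\,\delta,
\]
and $\delta>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:process}]
Lemmas \ref{lem:local} and \ref{lem:sets}~(c) show that
$\sup_{A\in\cA}|\bar p_n(A)-p_A|\to0$. Hence, by \eqref{eq:ratio} and
Proposition~\ref{prop:process},
\begin{equation}\label{eq:linear}
 Z_n^{(p)}(A)=Z_n(A)-p_AZ_n(\R^d)+o_P(1)
\end{equation}
uniformly in $A\in\cA$. The continuous mapping theorem gives the first assertion,
and \eqref{eq:bias} then gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}.}

By (H), $\sum_{t=1}^nL_t=nv_n/\alpha+\sqrt{nv_n}\,(Z_{n,\phi}+o(1))$. With
Proposition~\ref{prop:fidi} we obtain
\begin{equation}\label{eq:hill}
 \sqrt{nv_n}\,(\hat\alpha_n-\alpha)
 =\frac{nv_n}{\sum_{t=1}^nL_t}\big(Z_n(\R^d)-\alpha Z_{n,\phi}+o(1)\big)
 =\alpha Z_n(\R^d)-\alpha^2Z_{n,\phi}+o_P(1).
\end{equation}

Next we differentiate the weights with respect to $a$. Fix $t$ with $I_t=1$ and
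discard all $h$ with $x_{t+h}=0$, for which the weight vanishes identically. Put
\[
 \lambda_h:=\log x_{t+h}-\sum_kw_{t,k}(a)\log x_{t+k},\qquad
 \rho^2:=\sum_hw_{t,h}(a)\lambda_h^2.
\]
Then $\dot w_{t,h}(a)=w_{t,h}(a)\lambda_h$ and
$\ddot w_{t,h}(a)=w_{t,h}(a)(\lambda_h^2-\rho^2)$. Now $\rho^2$ is the variance of
$h\mapsto\log x_{t+h}$ under the probabilities $w_{t,h}(a)$, and this function
differs from $a^{-1}\log w_{t,h}(a)$ by a constant. Since $w\log^2w\le1$ on
$[0,1]$, we get
$\rho^2\le a^{-2}\sum_hw_{t,h}(a)\log^2w_{t,h}(a)\le(2s_n+1)/a^2$, and thus
\begin{equation}\label{eq:derivatives}
 \sum_h|\dot w_{t,h}(a)|\le\rho\le\frac{\sqrt{2s_n+1}}{a},\qquad
 \sum_h|\ddot w_{t,h}(a)|\le2\rho^2\le\frac{2(2s_n+1)}{a^2}.
\end{equation}

Let $\dot\xi_t:=I_t\sum_h\dot w_{t,h}\delta_{z_{t,h}}$, with derivatives taken at
$a=\alpha$. On the event $\{\hat\alpha_n\ge\alpha/2\}$, whose probability tends to
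1, Taylor's formula gives for all $A$
\[
 \bigg|\phh-\ph-(\hat\alpha_n-\alpha)
 \frac{\sum_{t=1}^n\dot\xi_t(A)}{\sum_{t=1}^nI_t}\bigg|
 \le\frac{4(2s_n+1)}{\alpha^2}(\hat\alpha_n-\alpha)^2.
\]
The right-hand side is $O_P(s_n/(nv_n))=o_P((nv_n)^{-1/2})$, because
$s_n\le r_n=o(\sqrt{nv_n})$. By Lemma~\ref{lem:slope} below and
$\sum_{t=1}^nI_t/(nv_n)\to1$, the fraction on the left tends to $d_A$ in
probability, uniformly on $\cA$. Combining this with \eqref{eq:bias},
\eqref{eq:linear} and \eqref{eq:hill}, we arrive at
\[
 \sqrt{nv_n}\,\big(\phh-p_A\big)
 =Z_n(A)-p_AZ_n(\R^d)+d_A\big(\alpha Z_n(\R^d)-\alpha^2Z_{n,\phi}\big)+o_P(1)
\]
uniformly on $\cA$. Proposition~\ref{prop:process} and the continuous mapping
theorem complete the proof.\qed

\begin{lemma}\label{lem:slope}
Under (BC$'$) and (M), $\sup_{A\in\cA}|d_A|<\infty$ and
\[
 \sup_{A\in\cA}\bigg|\frac1{nv_n}\sum_{t=1}^n\dot\xi_t(A)-d_A\bigg|\to0
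 \qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Under $P_n$, consider
\[
 V_{n,h}:=w_{0,h}\log x_h=w_{0,0}\,x_0^{-\alpha}\cdot x_h^\alpha\log x_h.
\]
By Lemma~\ref{lem:local} and the continuity of $x^\alpha\log x$ on $[0,\infty)$, it
tends to $V_h:=\omega_h\log\|Y_h\|$ in probability. Since
$w_{0,h}\le1\wedge x_h^\alpha$, we have $|V_{n,h}|\le L_h+1/\alpha$, so by
\eqref{eq:L4} the convergence holds in $L_1$. Furthermore,
$|V_{n,h}|\le\psi_0\psi_h+w_{0,h}\log^-x_h$, so $E_n|V_{n,h}|$ has small tails by
(BC$'$) and (M). Thus \eqref{eq:sum} holds for these variables.

We have $\dot w_{0,h}=V_{n,h}-w_{0,h}\sum_kV_{n,k}$. Put
\[
 \dot\omega_h:=V_h-\omega_h\sum_kV_k
 =-\omega_h\sum_k\omega_k\log\frac{\|\Theta_k\|}{\|\Theta_h\|},
\]
which is 0 if $\omega_h=0$. Then $\sum_hE|\dot\omega_h|<\infty$, and
\begin{equation}\label{eq:dotweights}
 \sum_h|\dot w_{0,h}-\dot\omega_h|
 \le2\sum_h|V_{n,h}-V_h|+\Big|\sum_kV_k\Big|\sum_h|w_{0,h}-\omega_h|\to0
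 \qquad\text{in }L_1
\end{equation}
by \eqref{eq:sum}, \eqref{eq:weights} and dominated convergence. The measures
$d^\pm:=E[\sum_h\dot\omega_h^\pm\delta_{\zeta_h}]$ are finite and absolutely
continuous w.r.t.\ $p=E[\xi]$. Since
$\sum_k\omega_k|\log\|\Theta_k\||\le\sum_k|V_k|+\log\|Y_0\|$ is integrable, we may
apply \eqref{eq:RS} to
$f(\Theta)=-\one_A(\Theta_i)\sum_k\omega_k\log\|\Theta_k\|$. This gives
$d_A=d^+(A)-d^-(A)$, which is bounded in $A$.

Finally, consider the random measures
\[
 D_n^\pm:=\frac1{nv_n}\sum_{t=1}^nI_t\sum_h\dot w_{t,h}^\pm\delta_{z_{t,h}},
\]
and let $C$ be a continuity set. By \eqref{eq:dotweights}, \eqref{eq:atoms} and
dominated convergence, $E[D_n^\pm(C)]\to d^\pm(C)$. By \eqref{eq:derivatives} and
\eqref{eq:second}, the variances of the contributions of the blocks $J\in\cJ$ to
$D_n^\pm(C)$ add up to at most
\[
 \frac{2s_n+1}{\alpha^2nv_n}\sum_{|j|\le r_n}P_n\{x_j>1\}
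 =O\Big(\frac{s_n}{nv_n}\Big)\to0.
\]
Lemma~\ref{lem:blocks}~(a) and Chebyshev's inequality give $D_n^\pm(C)\to d^\pm(C)$
in probability, and Lemma~\ref{lem:sets}~(c) makes this convergence uniform on
$\cA$. As $D_n^+-D_n^-=(nv_n)^{-1}\sum_{t=1}^n\dot\xi_t$, the assertion follows.
\end{proof}

\end{document}
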